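# The optimal rate of convergence for simple CLE in doubly connected domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheffield, Watson and Wu constructed CLE$_\kappa$, $8/3<\kappa\le4$, in the punctured disc and the punctured plane as limits of CLE in annuli. Their coupling error is $O(\log(1/\delta)/\log(1/r))$. We prove that the optimal error is of order $(r/\delta)^{\kappa/4}$ in both cases, and in the disc we obtain the first correction term. If entire loops must agree, the optimal error in the disc is of order $(r/\delta)^{2/\kappa-\kappa/32}$.

## 1. Introduction

Fix $\kappa\in(8/3,4]$ and put
$$\beta=\frac8\kappa-1,\qquad \vartheta=\frac{(6-\kappa)(3\kappa-8)}{4\kappa},\qquad A=-1-2\cos\frac{\pi\kappa}4,$$
$$\alpha=\frac{(8-\kappa)(3\kappa-8)}{32\kappa},\qquad \xi=1-\frac\kappa8,\qquad \alpha_1=\alpha+\frac\kappa4,\qquad \zeta=\alpha+\frac74 .$$
Then $1\le\beta<2$, $0<A\le1$ and $0<\alpha<\xi<\alpha_1<\zeta<2$. Constants depend only on $\kappa$ unless indicated otherwise.

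Write $C_t=\{|z|=t\}$, $\mathbb A(r,R)=\{r<|z|<R\}$ and $\mathbb A_r=\mathbb A(r,1)$. Let $\operatorname{CR}$ denote conformal radius seen from $0$. For a simple loop $\gamma$, let $[\gamma]$ be the union of $\gamma$ and its interior.

Consider a Brownian loop soup of intensity $\vartheta$ (central charge $2\vartheta$). In the unit disc $\mathbb D$, the outer boundaries of its outermost clusters form a CLE$_\kappa$ [SW], whose law we denote by $\mathbb P$. In $\mathbb A_r$, condition the soup to have no cluster surrounding the hole. The resulting law $\mathbb P_r$ is *CLE in the annulus*.

### Previous results

For $D\subset\mathbb A_\delta$, let $D^*$ be $D$ minus the sets $[\gamma]$ with $\gamma\not\subset D$. The main theorem of Sheffield, Watson and Wu [SWW, Theorem 4.2] constructs *CLE in the punctured disc*, $\mathbb P_0$. It couples $\mathbb P_r$ and $\mathbb P_0$ so that $D^*$ and the loops in it agree except with probability
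$$C\,\frac{\log(1/\delta)}{\log(1/r)}.$$
Their Theorem 5.2 gives the same bound for the punctured plane. Its proof passes through a power bound with an unspecified exponent.

I know of no later explicit rate for these limits. The closest later results are the following.

- Ambrosio, Miller and Yuan [AMY] prove total variation continuity of CLE in simply connected domains.
- Ang, Remy and Sun [ARS] find the law of the modulus of the annulus outside a CLE loop. The case $\kappa=4$ is due to Aru, Lupu and Sepúlveda [ALS].
- Gao, Nolin and Qian [GNQ] prove sharp two-arm and four-arm estimates.
- Liu, Wu and Zhuang [LWZ] compute a different mixing exponent, that of FK percolation.

### New results

Let $\mathcal F(D)$ be the σ-field generated by the collection of sets $[\gamma]\cap D$, and put $\mathcal F_\delta=\mathcal F(\mathbb A_\delta)$. Let $\mathcal H_\delta\supset\mathcal F_\delta$ be generated by the entire loops that are not contained in $\delta\mathbb D$. Write $\|\nu\|_{\mathcal F}=\sup_{E\in\mathcal F}|\nu(E)|$.

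**Theorem 1.** Let $0<r<\delta<1$.

(a) $\|\mathbb P_r-\mathbb P_0\|_{\mathcal F_\delta}\le C(r/\delta)^{\kappa/4}$.

(b) There is a finite signed measure $\nu_\delta$ on $\mathcal F_\delta$, independent of $r$, such that
$$\Big\|\mathbb P_r-\mathbb P_0-\frac{Ar^{\kappa/4}}{1+Ar^{\kappa/4}}\,\nu_\delta\Big\|_{\mathcal F_\delta}\le C(r/\delta)^{7/4}.$$

(c) $\|\mathbb P_r-\mathbb P_0\|_{\mathcal H_\delta}\le C(r/\delta)^{2/\kappa-\kappa/32}$.

If $\delta\le1/2$ and $r\le c\delta$, the reverse inequalities in (a) and (c) hold with $c>0$ in place of $C$. The lower bound in (a) holds already for the law of $D^*$ with $D=\mathbb A_\delta$.

A maximal coupling in (a) makes $D^*$ and its loops agree for all $D\subset\mathbb A_\delta$ simultaneously. Thus (a) is the optimal form of [SWW, Theorem 4.2].

Let $\mathbb P_{r,R}$ be CLE in $\mathbb A(r,R)$, and let $\mathbb P_{0,\infty}$ be CLE in the punctured plane.

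**Theorem 2.** For $0<r<\delta<\Delta<R$,
$$\|\mathbb P_{r,R}-\mathbb P_{0,\infty}\|_{\mathcal F(\mathbb A(\delta,\Delta))}\le C(r/\delta)^{\kappa/4}+C(\Delta/R)^{\kappa/4}.$$
If $R=1/r$, $\Delta=1/\delta$, $\delta\le c$ and $r\le c\delta$, the left side is at least $c(r/\delta)^{\kappa/4}$.

**Method.** Under $\mathbb P_0$, a loop from $\mathbb A_\delta$ reaches distance of order $r$ from the origin with probability of order $(r/\delta)^{\xi-\alpha}$. Here $\xi-\alpha=2/\kappa-\kappa/32<\kappa/4$, so (a) requires a cancellation.

We explore the loops meeting $\mathbb A_\delta$ until at most one arc remains unknown, and average over that arc. This gives an expansion with exponents $\alpha,\xi,\alpha_1$ (Section 4). A four-arm estimate makes the expansion integrable (Section 5). Conservation of total mass then forces the $\xi$ term to vanish (Section 6).

Proposition 5 below shows that the estimate quoted in [SWW, Proposition 3.1] lacks a factor $(\log(1/r))^\vartheta$. We use neither that estimate nor its consequences, and we construct both limits afresh.

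## 2. Results used

An annulus has *modulus* $L$ if it is conformally equivalent to $\mathbb A_{e^{-L}}$. Let $p(L)$ be the probability that its soup has no cluster surrounding the hole. This is positive and nonincreasing in $L$. We also write $p(\Omega)$ for an annulus $\Omega$. Under $\mathbb P$, let $\gamma_0$ be the outermost loop around $0$, and let $L_0$ be the modulus of $\mathbb D\setminus[\gamma_0]$.

**(I1) Basic properties** [SW; SWW, §3]. We use conformal invariance and the spatial Markov property of loop soups and of CLE. Filled outermost clusters are disjoint and locally finite, and their boundaries avoid the boundary of the domain. With positive $\mathbb P$-probability, all loops have diameter less than $1/4$. Given $\gamma_0$, the loops outside it form a CLE in the annulus $\mathbb D\setminus[\gamma_0]$.

**(I2) The loop $\gamma_0$.** By [SSW] and Koebe's theorem, $\mathbb P[\gamma_0\cap s\overline{\mathbb D}\neq\emptyset]\le Cs^\alpha$. By [ARS, §1.4], for $\lambda>-\alpha$,
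$$\mathbb E[e^{-\lambda L_0}]=\text{const}\cdot\frac{\sin(\kappa\pi u/4)}{u\cos\pi u},\qquad u^2=\Big(\frac4\kappa-1\Big)^2-\frac{8\lambda}\kappa .$$

**(I3) Boundary estimates** [AK; GNQ, Proposition 3.2]. In the upper half-plane, an SLE$_\kappa$ with endpoints outside $(-1,1)$ meets $\{|z|\le d\}$ with probability at most $Cd^\beta$. The same bound holds for the probability that some CLE loop meets both $\{|z|\le d\}$ and $\{|z|\ge1\}$.

**(I4) SLE from excursions** [W, WW]. Let $I$ be an arc of $\partial\mathbb D$. Take a Poisson process of Brownian excursions with both ends in $I$, with a suitable intensity constant depending only on $\kappa$. Add to its hull the filled loops of an independent CLE that meet the hull. Call the complementary component adjacent to $\partial\mathbb D\setminus I$ the *free component*. It has the same law as the corresponding component for an SLE$_\kappa$ joining the endpoints of $I$.

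One further input, from [AMY], is stated in Section 5.

## 3. The density of $\mathbb P_r$

Let $\Lambda(B,B';W)$ be the Brownian loop measure of the loops in $W$ that meet both $B$ and $B'$.

Let $K\subset\mathbb D$ be relatively closed, with $K\cup\partial\mathbb D$ connected. Let $H\subset\mathbb D\setminus K$ be a closed Jordan disc. Let $\mathcal L$ be the soup in $\mathbb D$, and let $\mathcal L_H$ consist of its loops that avoid $H$. Let $E_H$ be the event that no cluster of $\mathcal L_H$ surrounds $H$.

Denote by $\Gamma_K(\mathcal L)$ the family of filled outermost clusters that meet $K$, and by $\hat K$ their union with $K$. If $H\cap\hat K=\emptyset$, let $U$ be the component of $\mathbb D\setminus\hat K$ containing $H$. The next lemma adapts the argument of [SWW, Proposition 3.6].

**Lemma 3.** For measurable $f\ge0$,
$$\mathbb E[f(\Gamma_K(\mathcal L_H));E_H]=\mathbb E\big[f(\Gamma_K(\mathcal L))\,p(U\setminus H)\,e^{\vartheta\Lambda(H,\mathbb D\setminus U;\mathbb D)};\,H\cap\hat K=\emptyset\big].$$

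*Proof.* Define $\hat K_H$ and $U_H$ from $\mathcal L_H$ in the same way. We claim that $H\cap\hat K=\emptyset$ if and only if $H\cap\hat K_H=\emptyset$ and every loop of $\mathcal L\setminus\mathcal L_H$ stays in $U_H$, and that in this case $\Gamma_K(\mathcal L)=\Gamma_K(\mathcal L_H)$.

If $H\cap\hat K=\emptyset$, the loops meeting $H$ lie in filled clusters disjoint from $\hat K$. Deleting them therefore does not affect $\Gamma_K$. Conversely, suppose these loops stay in $U_H$. By local finiteness, they and the filled clusters of $\mathcal L_H$ they meet lie in a compact subset of the simply connected domain $U_H$. Adding them therefore does not affect $\Gamma_K$. This proves the claim.

Given $\mathcal L_H$, the additional loops stay in $U_H$ with probability $e^{-\vartheta\Lambda(H,\mathbb D\setminus U_H;\mathbb D)}$. This accounts for the exponential factor.

Finally, $E_H$ holds exactly when $H\cap\hat K_H=\emptyset$ and no cluster in $U_H\setminus H$ surrounds $H$. By the spatial Markov property, the last condition has conditional probability $p(U_H\setminus H)$ given $\Gamma_K(\mathcal L_H)$. ∎

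For a bounded simply connected domain $U\supset r\overline{\mathbb D}$, we use the normalized loop measure of Field and Lawler [FL1]:
$$\Lambda^*(r,U)=\lim_{\varepsilon\to0}\big[\Lambda(r\overline{\mathbb D},U^c;\mathbb C\setminus\varepsilon\overline{\mathbb D})-\log\log(1/\varepsilon)\big].$$
It is invariant under simultaneous scaling of $r$ and $U$. For $U\subset W$,
$$\Lambda^*(r,U)-\Lambda^*(r,W)=\Lambda(r\overline{\mathbb D},W\setminus U;W).\tag{1}$$

**Lemma 4.** Let $\ell=\log(\operatorname{CR}(U)/r)\ge2$, and let $L$ be the modulus of $U\setminus r\overline{\mathbb D}$. For fixed $U$, $L$ is a Lipschitz function of $\ell$. Uniformly in $U$,
$$L=\ell+O(e^{-2\ell}),\qquad \frac{dL}{d\ell}=1+O(e^{-2\ell}),\qquad \Lambda^*(r,U)=-\log\ell+O(e^{-2\ell}).$$

*Proof.* Scale so that $\operatorname{CR}(U)=1$. The map $z\mapsto1/z$ sends the complement of $U$ to a compact set $K\subset4\overline{\mathbb D}$ of logarithmic capacity $1$. The modulus of $e^\ell\mathbb D\setminus K$ is the minimal Green energy of a probability measure on $K$. Hence
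$$L-\ell=\min_\sigma\iint\big(-\log|z-w|+\log|1-e^{-2\ell}z\bar w|\big)\,\sigma(dz)\sigma(dw).$$
The first term alone has minimum $0$. The second term and its $\ell$-derivative are uniformly $O(e^{-2\ell})$. This gives the first two claims.

For the third, root each Brownian loop at its point closest to $0$. By the bubble decomposition [LW], the loops that leave $U$ and whose distance from $0$ lies in $ds$ have mass
$$\frac{ds}s\int_{C_1}k_s(z,z)\,|dz|.$$
Here $k_s$ is the boundary Poisson kernel of $\mathbb C\setminus\overline{\mathbb D}$ minus that of $s^{-1}U\setminus\overline{\mathbb D}$. It is smooth on $C_1\times C_1$, so the integral is the trace of the associated operator.

By Green's formula, $\langle f,k_sf\rangle$ is the Dirichlet energy of the harmonic extension of $f$ vanishing on $\partial(s^{-1}U)$, minus that of its bounded harmonic extension to $\mathbb C\setminus\overline{\mathbb D}$. Compute the trace in the Fourier basis. The constant mode contributes the reciprocal of the modulus of $U\setminus s\overline{\mathbb D}$. Since $U\supset\frac14\mathbb D$, the Dirichlet principle places the contribution of mode $n\ne0$ between $0$ and
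$$|n|\big(\coth(|n|\log(1/(4s)))-1\big).$$
The trace is therefore $1/\log(1/s)+O(s^2)$. Integrating over $\varepsilon<s<r$ finishes the proof. ∎

Define
$$F_r(U)=p(U\setminus r\overline{\mathbb D})\,e^{\vartheta\Lambda^*(r,U)}$$
if $r\overline{\mathbb D}\subset U$, and $F_r(U)=0$ otherwise.

Remove from $\delta\mathbb D$ all filled loops not contained in it. Let $U_\delta$ be the remaining component containing $0$, with $U_\delta=\emptyset$ if $0$ was removed. Lemma 3 with $K=\mathbb D\setminus\delta\mathbb D$, together with (1), gives
$$\frac{d\mathbb P_r}{d\mathbb P}\Big|_{\mathcal H_\delta}=\frac{F_r(U_\delta)}{F_r(\mathbb D)},\qquad r<\delta.\tag{2}$$

**Proposition 5.** There is $a>0$ such that, as $L\to\infty$,
$$p(L)=aL^\vartheta e^{-\alpha L}\big(1+Ae^{-\kappa L/4}+O(e^{-2L})\big).$$
Consequently, for sufficiently small $\rho=r/\operatorname{CR}(U)$,
$$F_r(U)=a\rho^\alpha\big(1+A\rho^{\kappa/4}+O(\rho^2)\big).\tag{3}$$

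*Proof.* We compute the density of $L_0$ in two ways. The first uses a scale-invariant loop measure, following an idea of Kemppainen and Werner [KW].

Let $\mu_R$ be the intensity measure of the outer boundaries of all clusters surrounding $0$, outermost or not, for the soup in $R\mathbb D$. Mark each cluster by its Brownian loop of largest diameter, and apply the Mecke formula and the spatial Markov property. This shows that, under the Palm law of a cluster with outer boundary $\gamma$, the loops outside $[\gamma]$ form a soup. The cluster is outermost exactly when no cluster of this soup surrounds it. Thus $\gamma_0$ has law $p(\mathbb D\setminus[\gamma])\,\mu_1(d\gamma)$.

Let $R<R'$. A cluster of the soup in $R\mathbb D$ remains a cluster in $R'\mathbb D$ exactly when no additional loop meets it. Almost surely, this is the same as no additional loop meeting its outer boundary. Therefore
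$$1_{\{\gamma\subset R\mathbb D\}}\,\mu_{R'}(d\gamma)=e^{-\vartheta\Lambda(\gamma,C_R;R'\mathbb D)}\mu_R(d\gamma).$$
Let $U^\gamma$ be the image of the exterior of $\gamma$, including $\infty$, under $z\mapsto1/z$. By inversion invariance of the loop measure,
$$\Lambda(\gamma,C_R;R'\mathbb D)=\Lambda^*(1/R,U^\gamma)-\Lambda^*(1/R',U^\gamma).$$
Hence the measures $e^{-\vartheta\Lambda^*(1/R,U^\gamma)}\mu_R(d\gamma)$ are restrictions of one scale-invariant measure $\mu$, and $\gamma_0$ has law $F_1(U^\gamma)\mu(d\gamma)$.

Write $U^\gamma=e^\ell U$ with $\operatorname{CR}(U)=1$. By Lemma 4, $F_1$ is bounded below on $\{3\le\ell\le4\}$, so this set has finite $\mu$-measure. Scale invariance then gives $\mu=d\ell\otimes\mathcal S(dU)$ with $\mathcal S$ finite and nonzero. Changing variables by Lemma 4, we find that $L_0$ has density
$$|\mathcal S|\,p(L)L^{-\vartheta}(1+O(e^{-2L}))$$
for almost every large $L$.

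For the second computation, use the partial fraction expansion
$$\frac{\sin(\kappa\pi u/4)}{u\cos\pi u}=\frac2\pi\sum_{k\ge0}\frac{(-1)^k\sin((2k+1)\kappa\pi/8)}{(k+\frac12)^2-u^2}.$$
By (I2), the density of $L_0$ is a constant multiple of
$$\sum_{k\ge0}(-1)^k\sin\big((2k+1)\kappa\pi/8\big)\,e^{-(\alpha+\kappa k(k+1)/8)L}.$$
The ratio of the second coefficient to the first is $A$, and $3\kappa/4>2$. This proves the expansion for almost every large $L$. Monotonicity of $p$ extends it to every large $L$, and Lemma 4 then gives (3). ∎

## 4. Averaging over one chord

Let $W\subset\mathbb D$ be a simply connected domain containing $0$. Let $I$ be an arc of prime ends with harmonic measure $x/\pi$ from $0$, where $0<x<\pi$. Let $\eta$ be an SLE$_\kappa$ in $W$ joining the endpoints of $I$. Let $U_\eta$ be the component of $W\setminus\eta$ adjacent to the complementary arc. Define
$$F_r(W,I)=\mathbb E[F_r(U_\eta)],$$
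$$\phi_0(x)=\cos^\beta\frac x2,\qquad \chi(x)=\sin^\beta x,\qquad \phi_1(x)=\phi_0(x)\Big(1-\frac4{2-\beta}\sin^2\frac x2\Big).$$

**Proposition 6.** There are constants $b\in\mathbb R$ and $\rho_0\in(0,1)$ such that, uniformly over $(W,I)$ with $\rho=r/\operatorname{CR}(W)\le\rho_0$,
$$F_r(W,I)=a\big(\rho^\alpha\phi_0(x)+b\rho^\xi\chi(x)+A\rho^{\alpha_1}\phi_1(x)\big)+O(\rho^\zeta).$$

We will show in Section 6 that $b=0$.

### The angular diffusion

We first recall a standard description; see for instance [Z]. Parametrize $\eta$ so that $W_t=W\setminus\eta[0,t]$ has conformal radius $e^{-t}\operatorname{CR}(W)$. Let $I_t$ be $I$ together with the side of $\eta[0,t]$ facing it. Let $X_t/\pi$ be the harmonic measure of $I_t$ from $0$. Then $X$ is a diffusion with generator
$$\mathsf G=\frac\kappa8\big(\partial_x^2+(1-\beta)\cot x\,\partial_x\big),$$
run until the time $\tau$ at which it hits $\{0,\pi\}$. We have $0\in U_\eta$ exactly when $X_\tau=0$, and then $\operatorname{CR}(U_\eta)=e^{-\tau}\operatorname{CR}(W)$.

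Direct differentiation gives
$$\mathsf G\phi_0=-\alpha\phi_0,\qquad \mathsf G\chi=-\xi\chi,\qquad \mathsf G\phi_1=-\alpha_1\phi_1.\tag{4}$$
The Doob transform by $\chi$ has generator $\frac\kappa8(\partial_x^2+(1+\beta)\cot x\,\partial_x)$. The killed semigroup $S_tf(x)=\mathbb E_x[f(X_t);\tau>t]$ therefore has kernel
$$\chi(x)\sin y\sum_{n\ge0}e^{-(\xi+n+\kappa n^2/8)t}\,g_n(\cos x)g_n(\cos y).$$
Here the $g_n$ are the Gegenbauer polynomials, normalized so that the functions $g_n(\cos y)$ are orthonormal for $\sin^{1+\beta}y\,dy$. Their sup norms grow polynomially, and the exponent for $n=1$ equals $2$.

Thus, for $t\ge1/2$, the kernel and its $t$-derivative are bounded, and
$$S_tf=\chi\cdot\big(e^{-\xi t}\langle f\rangle+O(e^{-2t}\|f\|_\infty)\big),\qquad \langle f\rangle=g_0^2\int_0^\pi f(y)\sin y\,dy.\tag{5}$$
Since $\alpha<\xi$, optional stopping also gives
$$\mathbb E_x[e^{\alpha\tau};X_\tau=0]=\phi_0(x).\tag{6}$$

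### Proof of Proposition 6

**Step 1: monotonicity.** For a closed Jordan disc $H\subset W$, put
$$Q(W,I;H)=\mathbb E\big[p(U_\eta\setminus H)\,e^{\vartheta\Lambda(H,W\setminus U_\eta;W)};\,H\subset U_\eta\big].$$
This is conformally invariant. By (1),
$$F_r(W,I)=e^{\vartheta\Lambda^*(r,W)}Q(W,I;r\overline{\mathbb D}).$$

Take $W=\mathbb D$, and apply Lemma 3 conditionally on the excursion hull in (I4). It shows that $Q$ is the probability that the following three conditions hold:

- no excursion meets $H$;
- $E_H$ occurs;
- $H$ lies in the free component constructed from the excursions and $\mathcal L_H$.

In particular $Q\le1$, and $Q$ is nonincreasing in $I$.

By Poisson independence, $Q=e^{-m(H)}q(H)$. Here $m(H)$ is the mass of the excursions meeting $H$, and $q(H)$ is the probability of the last two conditions after those excursions are deleted.

The function $q$ is nondecreasing in $H$. Indeed, enlarging $H$ to $H'$ deletes more loops and excursions. This preserves the absence of surrounding clusters and enlarges the free component. The new free component contains $H$ and its boundary avoids $H'$, so it contains $H'$.

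The mass of all excursions in $\mathbb D$ meeting $e^{-L}\overline{\mathbb D}$ is a constant times $1/L$. So if $H_\pm=e^{-\ell\pm h}\overline{\mathbb D}$ with $\ell\ge2$ and $0<h\le1$, then $m(H_+)-m(H_-)\le Ch$. For $H_-\subset H\subset H_+$ we obtain
$$Q(\mathbb D,I;H_-)-Ch\le Q(\mathbb D,I;H)\le Q(\mathbb D,I;H_+)+Ch.\tag{7}$$

**Step 2: reduction to round holes.** For an arc $I\subset\partial\mathbb D$ of length $2x$, put
$$\psi(L,x)=L^{-\vartheta}Q(\mathbb D,I;e^{-L}\overline{\mathbb D}).$$
For $L\ge1$, this takes values in $[0,1]$ and is nonincreasing in $x$. Extend it by $1$ for $x\le0$ and by $0$ for $x\ge\pi$.

Now let $(W,I)$ be general, with $\rho=e^{-\ell}$ small. In the variable $v=z/\operatorname{CR}(W)$, the normalized conformal map $W\to\mathbb D$ is
$$v+a_2v^2+O(v^3)=\frac v{1-a_2v}+O(v^3),\qquad |a_2|\le2,$$
with a uniform error. The image of $C_r$ thus lies within $O(\rho^3)$ of a circle with radius $\rho$ and centre $O(\rho^2)$. Move this centre to $0$ by an automorphism of $\mathbb D$. This changes $x$ to some $x'\in(0,\pi)$ with $x'=x+O(\rho^2)$. By (7) and Lemma 4, whenever $C\rho^2\le h\le1$,
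$$\psi(\ell+h,x')-Ch\le F_r(W,I)\le\psi(\ell-h,x')+Ch,\qquad |x'-x|\le h.\tag{8}$$

**Step 3: a recursion.** Put
$$\psi_*(L,x)=a\big(e^{-\alpha L}\phi_0(x)+Ae^{-\alpha_1L}\phi_1(x)\big),\qquad w_L=\psi(L,\cdot)-\psi_*(L,\cdot).$$
Let $n$ be a large integer and $L\in[n+1,n+2]$. Set $r=e^{-L}$ and $h=C'e^{-2n}$, where $C'$ is a large constant. Run $\eta$ in $\mathbb D$ until $t\wedge\tau$, where $t=L-n-h$.

On $\{\tau>t\}$, inequality (8) and monotonicity give
$$F_r(W_t,I_t)\le\psi(n,X_t-h)+Ch.$$
On $\{\tau\le t\}$, equation (3) gives $F_r(U_\eta)=\psi_*(L-\tau,X_\tau)+O(h)$. By Lemma 4 and the Markov property of SLE,
$$\psi(L,x)\le\mathbb E_x[\psi(n,X_t-h);\tau>t]+\mathbb E_x[\psi_*(L-\tau,X_\tau);\tau\le t]+Ch.$$
By (4) and optional stopping,
$$\psi_*(L,x)=\mathbb E_x[\psi_*(n+h,X_t);\tau>t]+\mathbb E_x[\psi_*(L-\tau,X_\tau);\tau\le t].$$
Monotonicity implies $\int_0^\pi|\psi(n,y-h)-\psi(n,y)|\,dy\le h$. Subtract the last two displays, and use the bounds on the kernel of $S_t$ and its time derivative. This yields $w_L\le S_{L-n}w_n+Ch$.

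Taking $t=L-n+h$ and using the other half of (8) gives the matching lower bound. Thus, uniformly in $x$,
$$w_L=S_{L-n}w_n+O(e^{-2n}).$$

**Step 4: iteration.** Fix a large $n_0$. Put $e_{n_0}=w_{n_0}$, and $e_j=w_j-S_1w_{j-1}$ for $j>n_0$. Then $\|e_j\|_\infty=O(e^{-2j})$. Since $\xi<2$, we may define $b$ by
$$ab=\sum_{j\ge n_0}e^{\xi j}\langle e_j\rangle.$$
By Step 3 and (5),
$$w_L=\sum_{j=n_0}^nS_{L-j}e_j+O(e^{-2L})=ab\,e^{-\xi L}\chi+O(Le^{-2L}).$$
The functions $\phi_0,\chi,\phi_1$ are Lipschitz, and $\zeta<2$. Applying (8) with $h=C\rho^2$ proves the proposition. ∎

## 5. A uniform four-arm estimate

From now on, under every measure, we fill each loop with an independent nested CLE. We enlarge $\mathcal H_\delta$ to include all nested loops not contained in $\delta\mathbb D$. Formula (2) remains valid. Total variation distances on $\mathcal H_\delta$ are unchanged, because the densities depend only on outermost loops.

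Let $V$ be a simply connected domain with $s\overline{\mathbb D}\subset V\subset\mathbb D$. We use the following terms.

- A *complete loop* is a loop that meets $\mathbb D\setminus V$ and avoids $s\mathbb D$.
- For a loop that enters $s\mathbb D$, consider its maximal arcs avoiding $s\mathbb D$. Those that meet $\mathbb D\setminus V$ are *strands*. The total number of strands is $N(V,s)$, which is finite.
- The σ-field $\mathcal G(V,s)$ is generated by the complete loops and the strands.
- The *unexplored domain* $W$ is the component containing $s\mathbb D$ of the complement of the closure of their union.
- The exploration is *alive* if no complete loop surrounds $0$.

We need only the one-strand case of the partial exploration theorem of [AMY, §1.2.2].

**(I5)** Under $\mathbb P$, given $\mathcal G(V,s)$ and on $\{N(V,s)=1\}$, the rest of the strand's loop is an SLE$_\kappa$ $\eta$ in $W$ joining the ends of the strand. Given also $\eta$, the loops in the components of $W\setminus\eta$ are independent nested CLEs.

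If the exploration is alive and $N(V,s)=1$, the strand belongs to an outermost loop. Indeed, a loop surrounding that loop would either supply another strand or be a complete loop around $0$.

**Proposition 7.** For $0<s<\delta<1$ and $V=\delta\mathbb D$,
$$\mathbb P[\text{alive},\ N(\delta\mathbb D,s)\ge2]\le C\delta^\alpha(s/\delta)^2.$$

The exact four-arm exponent for outermost loops, with $\delta$ fixed, is found in [GNQ]. We need nested loops and uniformity in $\delta$, so we give a separate proof. It uses two lemmas.

**Lemma 8.** Let $4s\le t<1$. Let $W\subset\mathbb D$ be open, with connected complement that meets $s\overline{\mathbb D}$. Let $m$ be the supremum, over $|w|\le2s$, of the probability that Brownian motion from $w$ hits $C_t$ before leaving $W$. Then $m\le C\sqrt{s/t}$, and each of the following events has probability at most $Cm$.

(i) For independent CLEs in the components of $W$, nested or not, some loop meets both $C_s$ and $C_t$.

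(ii) When $W$ is connected and contains $s\mathbb D$, an SLE$_\kappa$ between two points of $C_s\cap\partial W$, approached from $s\mathbb D$, meets $C_t$.

*Proof.* The bound on $m$ is Beurling's estimate.

Both circles meet $W^c$, so their intersections with $W$ are unions of crosscuts $\sigma'\subset C_s$ and $\sigma\subset C_t$. Let $\mathcal E(B,B')$ be the Brownian excursion measure between $B$ and $B'$ in $W\setminus(B\cup B')$.

We use the reflection argument of [FL2, Lemma 3.3]. Brownian motion started on a crosscut reaches a different crosscut of the same circle before leaving $W$ with probability at most $1/2$. This is because such a path and its reflection in the circle cannot both stay in $W$, since together they would separate $W^c$. So the expected number of crosscuts visited, given that one is visited, is at most $2$. Applying this to each circle gives
$$\sum_{\sigma',\sigma}\mathcal E(\sigma',\sigma)\le4\,\mathcal E(C_s,C_t)\le\frac{8\pi m}{\log2}.$$
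The last inequality follows by comparison with $m\log(|w|/s)/\log2$ on $\mathbb A(s,2s)$.

Take $\sigma',\sigma$ in the same component of $W$. Map this component to the half-plane so that $\sigma$ has an endpoint at $0$, $\sigma'$ has an endpoint at $\infty$, and $\operatorname{dist}(0,\sigma')=1$. Put $d=\sup_{z\in\sigma}|z|$. The standard excursion estimate gives $\mathcal E(\sigma',\sigma)\ge c\min(d,1)$; see [FL2, §5].

By (I3) and $\beta\ge1$, the probability that an outermost loop meets both crosscuts is at most $C\mathcal E(\sigma',\sigma)$. If a nested loop meets both circles, so does the outermost loop surrounding it. Summing over pairs proves (i).

For (ii), choose for each $\sigma$ the crosscut $\sigma'$ that separates it from $s\mathbb D$. After the same mapping, the SLE endpoints lie outside $(-1,1)$. Apply (I3) and sum over $\sigma$. ∎

Fix $M\ge4$ so large that, for $t=Ms$, all the bounds in Lemma 8, including the Beurling bound, are at most $1/2$.

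A *sweep to $t\mathbb D$ with mesh $\varepsilon$* is a sequence of star-shaped domains $\mathbb D=V_0\supset\dots\supset V_n=t\mathbb D$. It is obtained by removing closed polar rectangles of diameter at most $\varepsilon$, one at a time and ring by ring.

**Lemma 9.** Let $Ms<1$, and let $n_s$ be the number of outermost loops meeting both $C_s$ and $C_{Ms}$. Then $\mathbb E n_s\le Cs^\alpha$.

*Proof.* Sweep to $Ms\mathbb D$, revealing at step $j$ the outermost loops that meet $\mathbb D\setminus V_j$. Once a crossing loop has been revealed, the conditional probability that another remains is at most $1/2$, by the domain Markov property and Lemma 8(i). The expected number of steps that reveal a crossing loop is therefore at most $2\mathbb P[n_s\ge1]$. By (I2), this is at most $Cs^\alpha$.

The crossing loops are finitely many disjoint compact sets. For small enough mesh, they are revealed at distinct steps. Fatou's lemma completes the proof. ∎

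*Proof of Proposition 7.* If the exploration is alive, then $\gamma_0$ meets $\delta\mathbb D$. Hence
$$\mathbb P[\text{alive}]\le C\delta^\alpha.\tag{9}$$
Put $t=M^2s$ and $\delta_1=\delta/(8M)$. By (9), we may assume $3t\le\delta_1$.

**Step 1: the cost of a second strand.** For a closed set $B$, let $u_B(w)$ be the probability that Brownian motion from $w$ hits $C_\delta$ before $B$.

Sweep to $\delta\mathbb D$. Let $E_j\in\mathcal G(V_j,s)$ be the event that $N(V_{j-1},s)=0$, $N(V_j,s)=1$, and the exploration at step $j$ is alive. These events are disjoint. On $E_j$, let $\sigma$ be the strand and $\gamma=\sigma\cup\eta$ its loop.

A second strand reaching $C_\delta$ must belong to $\eta$ or to a loop in $W\setminus\eta$. By (I5) and Lemma 8,
$$\mathbb P[N(\delta\mathbb D,s)\ge2\mid\mathcal G(V_j,s)]\le C\max_{t\overline{\mathbb D}}u_\sigma\quad\text{on }E_j.$$

With conditional probability at least $1/2$, the curve $\eta$ stays in $Ms\mathbb D$. In that case, the strong Markov property and Beurling's estimate give
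$$\max_{t\overline{\mathbb D}}u_\sigma\le\max_{t\overline{\mathbb D}}u_\gamma+\max_{Ms\overline{\mathbb D}}u_\sigma\le\max_{t\overline{\mathbb D}}u_\gamma+\tfrac12\max_{t\overline{\mathbb D}}u_\sigma.$$
Since $u_\gamma$ is subharmonic in $\delta\mathbb D$, it follows that on $E_j$,
$$\max_{t\overline{\mathbb D}}u_\sigma\le Ct^{-2}\,\mathbb E\Big[\int_{2t\mathbb D}u_\gamma(w)\,d^2w\ \Big|\ \mathcal G(V_j,s)\Big].$$

Distinct strands have disjoint compact intersections with $\{|z|\ge\delta\}$. So, on the event in the proposition, some $E_j$ occurs once the mesh is small enough. Summing over $j$ and applying Fatou's lemma gives
$$\mathbb P[\text{alive},\ N(\delta\mathbb D,s)\ge2]\le Ct^{-2}\int_{2t\mathbb D}\mathbb E\sum_\gamma u_\gamma(w)\,d^2w,\tag{10}$$
where the sum is over outermost loops meeting both $C_s$ and $C_\delta$.

**Step 2: averaging over the centre.** This step follows the classical argument for the Brownian intersection and percolation arm exponents that equal $2$.

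Let $d(z,w)=|z-w|/|1-\bar zw|$, a Möbius-invariant metric on $\mathbb D$. Say that an outermost loop is *counted at $w$* if it has a point within $d$-distance $3t$ of $w$ and a point at $d$-distance at least $\delta/2$ from $w$. Let $\Phi(w)$ be the sum, over these loops $\gamma$, of the probability that Brownian motion from $w$ travels $d$-distance $\delta/2$ before hitting $\gamma$.

By conformal invariance, $\mathbb E\Phi(w)$ does not depend on $w$. The sum in (10) is at most $\Phi(w)$, so the right side of (10) is at most $C\,\mathbb E\Phi(0)$.

Fix a loop $\gamma$, and let $B_\gamma$ be the set of $w\in\delta_1\mathbb D$ at which it is counted. If $B_\gamma\ne\emptyset$, then $\gamma$ meets both $C_{2\delta_1}$ and $C_{\delta/4}=C_{2M\delta_1}$. Put $\gamma'=\gamma\cap\frac\delta8\overline{\mathbb D}$, and let $G$ be the Green function of $\mathbb C\setminus\gamma'$.

Each point of $B_\gamma$ is within Euclidean distance $6t$ of an arc of $\gamma'$ of diameter at least $t$. Brownian motion from such a point hits $\gamma'$ within time $t^2$ with probability at least $c$. The strong Markov property therefore gives
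$$\int_{B_\gamma}G(z,w)\,d^2w\le Ct^2\qquad\text{for every }z.$$

On the other hand, Brownian motion that reaches $C_{\delta/4}$ then spends expected time at least $c\delta^2$ in $\delta\mathbb D$ before hitting $\gamma'$. So, for $w\in B_\gamma$, the contribution of $\gamma$ to $\Phi(w)$ is at most
$$C\delta^{-2}\int_{\delta\mathbb D}G(w,z)\,d^2z.$$
By symmetry of $G$, the integral of this contribution over $B_\gamma$ is at most $Ct^2$. Summing over $\gamma$ and using Lemma 9,
$$\pi\delta_1^2\,\mathbb E\Phi(0)\le Ct^2\,\mathbb E n_{2\delta_1}\le Cs^2\delta^\alpha.$$
Together with (10), this proves the proposition. ∎

## 6. Proof of Theorem 1

### 6.1. Stopping with at most one unknown arc

Let $s_k=2^{-k}\delta$. The σ-fields $\mathcal G(\delta\mathbb D,s_k)$ increase with $k$. Define the stopping time
$$T=\min\{k\ge1:N(\delta\mathbb D,s_k)\le1\},$$
which is finite by local finiteness. Let $\mathcal G$ be the stopped σ-field. In this section, $W$ and "alive" refer to time $T$ unless stated otherwise.

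The only unknown arc of an explored loop lies in $\delta\mathbb D$. It therefore does not affect winding numbers about points of $\mathbb A_\delta$. Hence
$$\mathcal F_\delta\subset\mathcal G\subset\mathcal H_\delta.$$

If the exploration is not alive, then $U_\delta=\emptyset$. If it is alive, put $R=\operatorname{CR}(W)\in[s_T,\delta]$ and distinguish two cases.

- With no strand, $U_\delta=W$. Put $x=0$.
- With one strand, let $I$ be the boundary arc of $W$ on the interior side of the unfinished loop. This side is $\mathcal G$-measurable, since all completing chords are isotopic in $W$. Let $x/\pi$ be the harmonic measure of $I$ from $0$. Then $U_\delta=U_\eta$ if $0\in U_\eta$, and $U_\delta=\emptyset$ otherwise.

All functions of $(R,x)$ are taken to be zero off the alive event.

If $T=k\ge2$ and the exploration is alive, then at step $k-1$ it was alive with at least two strands. Proposition 7 and (9) therefore imply
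$$\mathbb P[\text{alive},R\le s]\le C\delta^\alpha(s/\delta)^2,\qquad \mathbb E[R^{-q}]\le C(q)\,\delta^{\alpha-q}\quad(0<q<2).\tag{11}$$
In particular, the following variables are integrable:
$$Y_0=R^{-\alpha}\phi_0(x),\qquad Y_*=R^{-\xi}\chi(x),\qquad Y_1=R^{-\alpha_1}\phi_1(x).$$

Take $\rho_0$ small enough that (3) also applies. Let $r\le\rho_0\delta$ and $B_r=\{\text{alive},\ R<r/\rho_0\}$. By (I5), Proposition 6 and (3),
$$\mathbb E[F_r(U_\delta)1_{B_r^c}\mid\mathcal G]=a\big(r^\alpha Y_0+br^\xi Y_*+Ar^{\alpha_1}Y_1\big)+O((r/R)^\zeta).$$
This also holds on $B_r$, because there each main term is $O((r/R)^\zeta)$. Using (2), (3) and (11), we obtain, uniformly in $E\in\mathcal G$,
$$(1+Ar^{\kappa/4})\,\mathbb P_r[E\setminus B_r]=\mathbb E\big[Y_0+br^{\xi-\alpha}Y_*+Ar^{\kappa/4}Y_1;\,E\big]+O((r/\delta)^{7/4}).\tag{12}$$

### 6.2. The cancellation

**Lemma 10.** For fixed $\delta$, there is a sequence $r_n\to0$ with $\mathbb P_{r_n}[B_{r_n}]=O_\delta(r_n^{2-\alpha})$.

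*Proof.* For small $r$, the event $B_r$ implies $N(\delta\mathbb D,2r/\rho_0)\ge2$.

Under $\mathbb P$, put $r=e^{-L_0}$. Let $f:\mathbb A_r\to\mathbb D\setminus[\gamma_0]$ be conformal with $f(1)=1$. By (I1), given $\gamma_0$, the preimage of the configuration outside $\gamma_0$ has law $\mathbb P_r$.

Grötzsch's modulus bound gives $|f(z)|\le4|z|$. The positive harmonic function $-\log|f|$ has mean $\log(1/\delta)$ on $C_\delta$. By Harnack's inequality, $|f|\ge\delta'$ on $C_\delta$ whenever $r<\delta/2$, where $\delta'\in(0,1)$ depends only on $\delta$.

Suppose that $L_0\in[n,n+1]$ with $n$ large, and that the preimage configuration lies in $B_r$. Then the original configuration satisfies
$$N(\delta'\mathbb D,\,9e^{-n}/\rho_0)\ge2.$$
This exploration is alive, because $\gamma_0\subset4e^{-n}\overline{\mathbb D}\subset\delta'\mathbb D$. By Proposition 7,
$$\int_n^{n+1}\mathbb P_{e^{-L}}[B_{e^{-L}}]\;\mathbb P[L_0\in dL]=O_\delta(e^{-2n}).$$
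The density found in Proposition 5 gives $\mathbb P[L_0\in[n,n+1]]\ge ce^{-\alpha n}$. A suitable $r_n$ therefore exists in $[e^{-n-1},e^{-n}]$. ∎

In (12), take $E$ to be the whole space and $r=r_n$. Since $2-\alpha>7/4$,
$$1+Ar_n^{\kappa/4}=\mathbb EY_0+br_n^{\xi-\alpha}\,\mathbb EY_*+Ar_n^{\kappa/4}\,\mathbb EY_1+O_\delta(r_n^{7/4}).$$
Because $0<\xi-\alpha<\kappa/4<7/4$ and $A\ne0$, this forces
$$\mathbb EY_0=1,\qquad b\,\mathbb EY_*=0,\qquad \mathbb EY_1=1.\tag{13}$$

Since $\beta<2$, we have $\phi_0-\phi_1\le C\chi$. Using $R\le\delta$ and (13),
$$C\,\mathbb E[R^{-\alpha_1}\chi(x)]\ge\mathbb E[R^{-\kappa/4}Y_0]-\mathbb EY_1\ge\delta^{-\kappa/4}-1>0.\tag{14}$$
Thus $\mathbb EY_*>0$, and therefore $b=0$.

### 6.3. The limit and the upper bounds

Let $Z_r=F_r(U_\delta)/F_r(\mathbb D)$. Let $Z_0=\operatorname{CR}(U_\delta)^{-\alpha}$, with $Z_0=0$ if $U_\delta=\emptyset$. By (3), $Z_r\to Z_0$ almost surely. By (6), $\mathbb E[Z_0\mid\mathcal G]=Y_0$, so $\mathbb EZ_0=1$.

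Scheffé's lemma shows that $\mathbb P_r$ converges in total variation on $\mathcal H_\delta$ to the law with density $Z_0$. These limits are consistent in $\delta$. They define $\mathbb P_0$, which is the limit described in [SWW].

Equations (12) and (13), with $E$ the whole space, now give $\mathbb P_r[B_r]=O((r/\delta)^{7/4})$ for every $r\le\rho_0\delta$. Substituting this back into (12) proves (b), with
$$\nu_\delta(E)=\mathbb E[Y_1-Y_0;\,E].$$
By (11), $\|\nu_\delta\|_{\mathcal F_\delta}\le C\delta^{-\kappa/4}$, which proves (a). For $r>\rho_0\delta$, both bounds hold after increasing $C$.

For (c), let $s>0$. On $\{R\ge s\}$, equation (6) and the Markov property give
$$\mathbb E[Z_0\,1_{\{\operatorname{CR}(U_\delta)<s\}}\mid\mathcal G]=s^{-\alpha}S_{\log(R/s)}\phi_0(x).\tag{15}$$
By (5), this is at most $Cs^{\xi-\alpha}R^{-\xi}$. On $\{R<s\}$, the left side obeys the same bound because $Y_0\le R^{-\alpha}$. Hence (11) gives
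$$\mathbb P_0[\operatorname{CR}(U_\delta)<s]\le C(s/\delta)^{\xi-\alpha}.\tag{16}$$

Put $\rho=r/\operatorname{CR}(U_\delta)\ge r$. By (3), for $\rho\le\rho_0$,
$$\frac{Z_r}{Z_0}=\frac{1+A\rho^{\kappa/4}}{1+Ar^{\kappa/4}}+O(\rho^2).\tag{17}$$
Combining (16) and (17),
$$\|\mathbb P_r-\mathbb P_0\|_{\mathcal H_\delta}=\int(1-Z_r/Z_0)^+\,d\mathbb P_0\le C\int\min(1,\rho^2)\,d\mathbb P_0\le C(r/\delta)^{\xi-\alpha}.$$
This is (c).

### 6.4. The lower bounds

Assume $\delta\le1/2$.

**Part (c).** By (14), $\mathbb E[R^{-\alpha_1}\chi(x)]\ge c\delta^{-\kappa/4}$. By (11), the contribution of $\{R<\varepsilon\delta\}$ is at most $C\varepsilon^{2-\alpha_1}\delta^{-\kappa/4}$. For a small fixed $\varepsilon$, it follows that
$$\mathbb E[\chi(x);\,R\ge\varepsilon\delta]\ge c\delta^\alpha.$$
When $r/\delta$ is small enough, (15) and (5) give
$$\mathbb P_0[\operatorname{CR}(U_\delta)<r]\ge cr^{\xi-\alpha}\delta^{-\xi}\,\mathbb E[\chi(x);\,R\ge\varepsilon\delta]\ge c(r/\delta)^{\xi-\alpha}.$$
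This event has $\mathbb P_r$-probability zero.

**Part (a).** By (16) and Koebe's theorem, there is a constant $K\ge2$ with the following property. Whenever $K\delta<1$, the $\mathbb P_0$-probability that some loop meets both $C_\delta$ and $C_{K\delta}$ is at most $1/2$.

Put $t=\min(K\delta,3/4)$, and let $E$ be the event that no loop meets both $C_\delta$ and $C_t$. This event belongs to $\mathcal H_t$. It is also determined by $D^*$ for $D=\mathbb A_\delta$.

We have $\mathbb P_0[E]\ge c$. If $t=K\delta$, this follows from the choice of $K$. If $t=3/4$, use the event that all loops have diameter less than $1/4$. It has positive $\mathbb P$-probability, and on it $E$ holds and the density $\operatorname{CR}(U_t)^{-\alpha}$ is at least $1$.

On $E$ we have $\delta\le\operatorname{CR}(U_t)\le t$, $\mathbb P_0$-almost surely. Apply (17) on $\mathcal H_t$. For small $r/\delta$, we obtain
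$$\mathbb P_r[E]-\mathbb P_0[E]\ge cr^{\kappa/4}(t^{-\kappa/4}-1)-C(r/\delta)^2\ge c(r/\delta)^{\kappa/4}.\tag{18}$$
This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Let $0<r'<r$ and $R'>R$. By scaling and Theorem 1(a),
$$\|\mathbb P_{r,R}-\mathbb P_{r',R}\|_{\mathcal F(\mathbb A(\delta,R))}\le C(r/\delta)^{\kappa/4}.$$
Annulus CLE is invariant under inversion, so also
$$\|\mathbb P_{r',R}-\mathbb P_{r',R'}\|_{\mathcal F(\mathbb A(r',\Delta))}\le C(\Delta/R)^{\kappa/4}.$$
The laws are therefore Cauchy on each $\mathcal F(\mathbb A(\delta,\Delta))$, at the stated rate.

By (16), the $\mathbb P_{0,R}$-probability that a loop crosses $\mathbb A(s,t)$ is at most $C(s/t)^{\xi-\alpha}$, uniformly in $R$. So the limits describe an ensemble of bounded loops that avoid $0$. This is $\mathbb P_{0,\infty}$, and the upper bound follows.

For the lower bound, let $\delta$ be small. Let $E$ be the event that no loop meets both $C_\delta$ and $C_{K\delta}$, with $K$ as in Section 6.4. It belongs to $\mathcal F(\mathbb A(\delta,2K\delta))\subset\mathcal F(\mathbb A(\delta,1/\delta))$. By (18) and scaling,
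$$\mathbb P_{r,1/r}[E]-\mathbb P_{0,1/r}[E]\ge c(r/\delta)^{\kappa/4}.$$
The upper bound just proved, with the inner radius sent to $0$, gives
$$|\mathbb P_{0,1/r}[E]-\mathbb P_{0,\infty}[E]|\le C(\delta r)^{\kappa/4}.$$
For $\delta$ below a small constant, the second bound is at most half the first. This proves the lower bound. ∎
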